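\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{sublemma}{}[theorem]
\numberwithin{equation}{section}

\newcommand{\cl}{{\rm cl}}
\newcommand{\si}{{\rm si}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\U}{\mathcal{U}_\ell}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hT}{\widehat{T}}

\begin{document}

\title[Grid theorems for parallel and induced minors]{Grid theorems for parallel minors and induced minors of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{05B35, 05C83}

\begin{abstract}
Geelen, Gerards, and Whittle proved that a matroid of large branch-width has a large grid minor, provided that it has neither a long line nor the dual of one as a minor. We determine what can be obtained from such a matroid by contraction alone. Up to simplification, it contracts to a large triangulated grid, a group expansion of a large triangulated grid, a large Dowling geometry, or a large projective geometry. None of these outcomes can be omitted. It follows that the unavoidable induced minors are grids, cliques, and projective geometries. For every finite field, this determines which lists of forbidden induced minors bound branch-width.
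\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Undefined terms can be found in \cite{diestel} or \cite{oxley}. Our graphs are simple. So are our matroids, except where we say otherwise and for auxiliary matroids within proofs. A \textit{parallel minor} of a matroid $M$ is a matroid of the form $\si(M/C)$. An \textit{induced minor} of $M$ is a parallel minor of the restriction of $M$ to a flat. These correspond, respectively, to the upper intervals and the intervals of the lattice of flats. Let $G_n$ be the $n\times n$ grid, with vertex set $[n]^2$. Douthitt and Oxley \cite{do1} proved the following analog of Dirac's theorem on chordal graphs.

\begin{theorem}\label{dothm}
The binary matroids with neither $M(G_2)$ nor $M(K_4)$ as an induced minor are those that can be assembled from binary projective geometries using generalized parallel connections across projective geometries.
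\end{theorem}

Thus, once the smallest grid and a small clique are forbidden, large branch-width can only come from a large projective geometry. We shall show that this remains true for every grid, every clique, and every finite field. Indeed, representability is not needed. For $\ell\geq 2$, let $\U$ be the class of matroids with no minor isomorphic to $U_{2,\ell+2}$ or $U_{\ell,\ell+2}$. It contains the $GF(q)$-representable matroids for all $q\leq \ell$. For ordinary minors, Geelen, Gerards, and Whittle \cite[Theorem 2.2]{ggw} proved the next result.

\begin{theorem}\label{grid}
For all $\ell$ and $n$, every member of $\U$ of sufficiently large branch-width has an $M(G_n)$-minor.
\end{theorem}

This gives a parallel minor that is spanned by a grid. It says nothing about the other elements of that parallel minor, and we are not free to delete them.

Let $T$ be the graph on $\mathbb{Z}^2$ in which two vertices are adjacent when they differ by $\pm(1,0)$, $\pm(0,1)$, or $\pm(1,1)$. The \textit{triangulated grid} $T_n$ is the subgraph of $T$ induced by $[n]^2$. The \textit{boundary} of $G_n$ or $T_n$ consists of the vertices having a coordinate in $\{1,n\}$. Form $\hG_n$ and $\hT_n$ from $G_n$ and $T_n$ by adding a vertex $z$ whose neighbors are the boundary vertices. For $n\geq 2$, the graph $\hT_n$ is maximal planar.

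For a finite group $\Gamma$, let $Q(K_n,\Gamma)$ be the rank-$n$ Dowling geometry over $\Gamma$. It consists of a basis $\{b_v: v\in V(K_n)\}$ and, for each edge $uv$, a further $|\Gamma|$ points on the line through $b_u$ and $b_v$. For a spanning subgraph $G$ of $K_n$, we obtain $Q(G,\Gamma)$ by deleting these further points whenever $uv\notin E(G)$. The following is our main result.

\begin{theorem}\label{main}
For all $\ell\geq 2$ and $n\geq 3$, there is an integer $w$ such that every matroid $M$ in $\U$ of branch-width at least $w$ has a parallel minor isomorphic to
\begin{enumerate}[label=\normalfont(\roman*)]
\item $M(\hT_n)$;
\item $Q(T_n,\Gamma)$ for some group $\Gamma$ of order less than $\ell$;
\item $Q(K_n,\Gamma)$ for some group $\Gamma$ of order less than $\ell$; or
\item $PG(n-1,q)$ for some prime power $q\leq \ell$.
\end{enumerate}
If $M$ is representable over a field $\F$, then $\Gamma$ is isomorphic to a subgroup of $\F^{\times}$, and $GF(q)$ is isomorphic to a subfield of $\F$.
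\end{theorem}

Each of these families has unbounded branch-width, and none is redundant (Proposition~\ref{sharp}). For binary matroids, there are exactly four outcomes: $PG(n-1,2)$, and the cycle matroids of $K_n$, of $\hT_n$, and of the graph obtained from $T_n$ by adding a universal vertex. When restriction to a flat is also allowed, the groups disappear.

\begin{theorem}\label{induced}
For all $\ell\geq 2$ and $n\geq 3$, every member of $\U$ of sufficiently large branch-width has an induced minor isomorphic to $M(G_n)$, to $M(K_n)$, or to $PG(n-1,q)$ for some prime power $q\leq \ell$.
\end{theorem}

\begin{corollary}\label{lists}
Let $\F$ be a finite field and let $\mathcal{N}$ be a set of matroids. The $\F$-representable matroids with no induced minor isomorphic to a member of $\mathcal{N}$ have bounded branch-width if and only if $\mathcal{N}$ contains the cycle matroid of a planar graph, a direct sum of cycle matroids of complete graphs, and a projective geometry over each subfield of $\F$.
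\end{corollary}

The projective geometries in Theorem~\ref{dothm} are flats. Our last result shows that this feature is lost for larger grids and cliques.

\begin{theorem}\label{example}
For all $g$ and $w$, there is a binary matroid of girth at least $g$ and branch-width at least $w$ that has neither $M(G_{1000})$ nor $M(K_{1000})$ as an induced minor.
\end{theorem}

The closest earlier work is that of Fomin, Golovach, and Thilikos \cite{fgt}. They showed that a connected graph of large tree-width contracts to a large complete graph, or to a large triangulated grid with or without a universal vertex. This is essentially the graphic case of Theorem~\ref{main}. We do not use their result. In a graph, every element spanned by a grid has two ends, whereas in a matroid such an element may involve all the vertices of the grid, and our main task is to control such elements.

For matroids, Chun and Oxley \cite{chun} found the unavoidable parallel minors of large $3$-connected regular matroids. Geelen, Kroeker, and Nelson \cite{gkn} found the unavoidable flats of $GF(q)$-representable matroids of large rank, and Ge \cite{ge} extended this to matroids that exclude a uniform minor. One of their outcomes is an independent flat, so those theorems do not detect branch-width. Douthitt and Oxley \cite{do3} described the binary classes obtained by forbidding two connected rank-$3$ matroids as induced minors.

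\section{Preliminaries}

For a partition $(X,Y)$ of $E(M)$, let $\lambda(X)=r(X)+r(Y)-r(M)$. A \textit{branch-decomposition} of $M$ is a cubic tree whose leaves are the elements of $M$. Each edge of the tree displays a partition $(X,Y)$, and the \textit{branch-width} of $M$ is the minimum, over all such trees, of the largest value of $\lambda(X)+1$ displayed.

Every simple minor of $M$ is isomorphic to a spanning restriction of a parallel minor of $M$. Hence the Growth Rate Theorem of Geelen, Kung, and Whittle \cite{gkw}, applied to the minors of the members of $\C$, takes the following form. All classes are closed under isomorphism.

\begin{theorem}\label{growth}
Let $\C$ be a class of matroids with no $U_{2,\ell+2}$-minor that is closed under parallel minors. For some positive integer $c$, one of the following holds.
\begin{enumerate}[label=\normalfont(\roman*)]
\item $|E(M)|\leq c\,r(M)$ for all $M$ in $\C$.
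\item $|E(M)|\leq c\,r(M)^2$ for all $M$ in $\C$, and each $M(K_n)$ is a spanning restriction of a member of $\C$.
\item For some prime power $q$, we have $|E(M)|\leq c\,q^{r(M)}$ for all $M$ in $\C$, and each $PG(n-1,q)$ is a spanning restriction of a member of $\C$.
\end{enumerate}
\end{theorem}

We use some standard properties of Dowling geometries (see \cite{dowling} and \cite[Section 6.10]{oxley}). Contracting $b_v$ from $Q(G,\Gamma)$ and simplifying gives $Q(G-v,\Gamma)$, while contracting one of the further points for an edge $uv$ gives $Q(G/uv,\Gamma)$. The points labeled by the identity of $\Gamma$ form a flat isomorphic to $M(G)$. Together with the $b_v$, they form the cycle matroid of $G$ with a universal vertex added. Finally, $Q(K_3,\Gamma)$ determines $\Gamma$ up to isomorphism, and it is $\F$-representable only if $\Gamma$ embeds in $\F^{\times}$.

A matroid $M$ is \textit{$G$-framed} if it has a basis $\{b_v:v\in V(G)\}$, whose members are called \textit{joints}, such that the sets
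\[
L(uv)=\cl(\{b_u,b_v\})-\{b_u,b_v\}\qquad (uv\in E(G))
\]
are non-empty and contain all the other elements. The \textit{multiplicity} of $M$ is the least size of such a set. Contraction acts as follows.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The matroid $\si(M/b_v)$ is $(G-v)$-framed. It is isomorphic to the restriction of $M$ to the flat spanned by the other joints.
\item\label{F2} If $a\in L(uv)$, then $\si(M/a)$ is $(G/uv)$-framed. For every other edge $xy$, the line through $b_x$ and $b_y$ avoids $a$, so the elements of $L(xy)$ remain distinct from each other and from the joints.
\end{enumerate}

A cycle of $G$ is \textit{open} if, for some listing $v_0,v_1,\dots,v_k$ of its vertices in cyclic order, there are elements $a_i$ of $L(v_{i-1}v_i)$ such that $\cl(\{a_1,\dots,a_k\})$ avoids $L(v_0v_k)$. This closure never contains two elements of $L(v_0v_k)$, since it would then contain $k+1$ joints. A $G$-framed matroid is the frame matroid of a biased graph \cite{zas94}, so having no open cycle says precisely that this biased graph, without the joints, is a biased expansion of $G$. Zaslavsky \cite{zas12} proved that every biased expansion of a $3$-connected graph with at least four vertices is a group expansion. In our terms, this reads as follows.

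\begin{theorem}\label{zas}
Let $G$ be a $3$-connected graph with at least four vertices. A $G$-framed matroid with no open cycle is isomorphic to $Q(G,\Gamma)$ for some finite group $\Gamma$.
\end{theorem}

The next lemma reduces outcomes (ii) and (iii) of Theorem~\ref{main} to finding framed matroids. For complete graphs, a similar induction on multiplicity was used by Geelen, Nelson, and Walsh \cite[Section 5.1]{gnw}.

\begin{lemma}\label{group}
Let $\C$ be a subclass of $\U$ that is closed under parallel minors, and let $(J_n)$ be one of the sequences $(T_n)$ and $(K_n)$. If $\C$ contains a $J_n$-framed matroid for every $n$, then there is a group $\Gamma$ of order less than $\ell$ such that $Q(J_n,\Gamma)\in\C$ for every $n$.
\end{lemma}

\begin{proof}
Multiplicities in $\C$ are less than $\ell$. Let $\mu$ be the largest integer such that, for every $n\geq 3$, the class $\C$ contains a $J_n$-framed matroid of multiplicity at least $\mu$. Choose $n\geq 3$ such that $\C$ contains no $J_n$-framed matroid of multiplicity greater than $\mu$. Let $H$ be $\hT_n$ or $K_n$, according as $J_n$ is $T_n$ or $K_n$. Fix $m\geq 4$.

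When $N$ is large, $J_N$ contains connected subgraphs $B_x$, for $x$ in $V(H)$, and induced copies $J(e)$ of $J_m$, for $e$ in $E(H)$, all vertex-disjoint, with the following property. If $e=xy$, then $J(e)$ has two distinct vertices, one with a neighbor in $B_x$ and the other with a neighbor in $B_y$. This is clear for complete graphs. For triangulated grids, take a model of the planar graph $H$ as a minor of a grid, and scale it by $3m$. Each edge $e$ of $H$ is now a straight path of length $3m$. With the left or lower end of this path as the origin, place $J(e)$ on $[m+1,2m]\times[0,m-1]$ or $[0,m-1]\times[m+1,2m]$, according as the path is horizontal or vertical. Add the two remaining parts of the path to the branch sets at its ends.

Let $M$ be a $J_N$-framed member of $\C$ of multiplicity at least $\mu$, and suppose that every $J(e)$ contains an open cycle. For $e=xy$, let $v_0,\dots,v_k$ and $a_1,\dots,a_k$ witness this. As $J(e)$ is $2$-connected, it has two disjoint paths from its distinguished vertices to the cycle, each meeting the cycle only in its last vertex. Let these last vertices be $v_i$ and $v_j$, where $i<j$. Add the first path and $v_0,\dots,v_{j-1}$ to the corresponding one of $B_x$ and $B_y$. Add the second path and $v_j,\dots,v_k$ to the other.

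Contract all of $a_1,\dots,a_k$ except $a_j$. Then $a_j$ and $L(v_0v_k)$ lie on the same line. Because the cycle is open, $a_j$ is parallel to no member of $L(v_0v_k)$. By \ref{F2}, this line has at least $\mu+1$ points other than joints. Having done this for every $e$, use \ref{F2} to contract each enlarged set $B_x$ to a vertex, and use \ref{F1} to remove the unused vertices. We obtain an $H'$-framed matroid, where $H'$ is a minor of $J_N$ that has $H$ as a spanning subgraph. Either $H$ is complete, or $H'$ is planar and $H$ is maximal planar. Hence $H'=H$, and the multiplicity exceeds $\mu$. After contracting $b_z$ when $H=\hT_n$, we contradict the choice of $n$.

Thus some $J(e)$ has no open cycle. The graph $K_m$ is $3$-connected, as is the graph obtained from $T_m$ by deleting its two degree-$2$ vertices, and the latter has $T_{m-2}$ as an induced subgraph. By \ref{F1} and Theorem~\ref{zas}, $Q(J_{m-2},\Gamma)\in \C$ for some group $\Gamma$, and $|\Gamma|<\ell$. One such group occurs for infinitely many $m$, and the lemma follows by contracting joints.
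\end{proof}

\section{Matroids spanned by a grid}

We say that $M$ is \textit{spanned by} a connected graph $G$ if $M(G)$ is a spanning restriction of $M$. A \textit{shore} is a set $B$ of vertices such that $G[B]$ and $G-B$ are both non-empty and connected. For a shore $B$, the set
\[
H_B=\cl_M\bigl(E(G[B])\cup E(G-B)\bigr)
\]
is a hyperplane of $M$. An element $e$ of $M$ \textit{charges} $B$ if $e\notin H_B$. An edge of $G$ charges $B$ when exactly one of its ends is in $B$. If $M$ is represented with each edge as the difference of two unit vectors, then $e$ charges $B$ when its coordinates on $B$ have non-zero sum. Since $H_B$ is a flat,
\begin{equation}\label{circuit}
\text{no circuit of $M$ has exactly one element that charges $B$.}
\end{equation}

Given a partition of $V(G)$ into sets that induce connected subgraphs, let $C$ be the set of edges with both ends in the same part. To \textit{shrink} the parts is to form $\si(M/C)$, which is spanned by the corresponding contraction of $G$. If a shore $B$ is a union of parts, then $C\subseteq H_B$. Thus shrinking does not alter which elements charge $B$. In particular, elements that become loops do not charge $B$, and elements that become parallel either all charge $B$ or all fail to.

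\begin{lemma}\label{uncharged}
Let $(Z,B_1,\dots,B_k)$ be such a partition in which every $B_i$ is a shore, and let $C$ be as above. An element that charges none of $B_1,\dots,B_k$ is in $\cl(C)$.
\end{lemma}

\begin{proof}
Using a spanning tree of the contracted graph, we may order the parts so that each $B_j$ is joined by an edge to $Z$ or to a later part. This edge charges $B_j$ but no earlier part. Hence the flats $H_{B_1}\cap\dots\cap H_{B_j}$ decrease strictly with $j$. The last of them contains $C$ and has rank at most $r(M)-k=r(C)$, so it equals $\cl(C)$.
\end{proof}

For the rest of this section, $M$ is a member of $\U$ that is spanned by $\hG_m$, where $m\geq 2$. A \textit{box} is a set of vertices of the form $(x,x']\times(y,y']$, where $0\leq x<x'\leq m$ and $0\leq y<y'\leq m$. A \textit{cell} is a box with one vertex. Every box is a shore. The next lemma is a substitute for taking partial sums of coordinates in a finite field.

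\begin{lemma}\label{equiv}
Fix $e$ in $E(M)$ and $y<y'$. For $x\leq x'$ in $\{0,\dots,m\}$, declare $x$ and $x'$ to be related if they are equal or $e$ does not charge $(x,x']\times(y,y']$. This is an equivalence relation with at most $\ell+1$ classes.
\end{lemma}

\begin{proof}
Let $M'$ be obtained from $M$ by contracting the edges inside each of the $m$ boxes $\{x\}\times(y,y']$ and those inside the complement of their union. The contracted graph has a Hamiltonian cycle with edge set $D=\{d_0,\dots,d_m\}$, where $d_x$ follows the $x$th box and precedes the $(x+1)$st. The hyperplane of $M'$ corresponding to $(x,x']\times(y,y']$ is spanned by $D-\{d_x,d_{x'}\}$.

The result is clear if $e$ has been contracted or is in $D$. Otherwise, $M'|(D\cup e)$ has corank two, and distinct $x$ and $x'$ are related exactly when $\{d_x,d_{x'}\}$ is one of its cocircuits. Its dual has rank two, has no member of $D$ as a loop, and has at most $\ell+1$ parallel classes, since $M$ has no $U_{\ell,\ell+2}$-minor.
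\end{proof}

The same holds with the coordinates interchanged. By transitivity, if a box is the disjoint union of two boxes, then no element charges exactly one of these three boxes. In particular, an element that charges a box charges one of its cells.

Let $X=\{x_0<\dots<x_a\}$ and $Y=\{y_0<\dots<y_b\}$ be subsets of $\{0,\dots,m\}$ with $a,b\geq 1$. The \textit{pattern} of $e$ on $(X,Y)$ is the set of quadruples $(i,i',j,j')$ such that $e$ charges $(x_i,x_{i'}]\times(y_j,y_{j'}]$. Let $M[X,Y]$ be obtained by shrinking the $ab$ boxes $(x_{i-1},x_i]\times(y_{j-1},y_j]$ and the complement of their union. This parallel minor has rank $ab$, and elements with distinct non-empty patterns give distinct elements of it. We call $M$ \textit{homogeneous} if the set of non-empty patterns occurring on $(X,Y)$ depends only on $|X|$ and $|Y|$.

\begin{lemma}\label{ramsey}
For each $k\geq 2$, if $m$ is sufficiently large, then there are $(k+1)$-element sets $X$ and $Y$ such that $M[X,Y]$, which is spanned by $\hG_k$, is homogeneous.
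\end{lemma}

\begin{proof}
For $a$ and $b$ in $[k]$, color each pair consisting of an $(a+1)$-subset and a $(b+1)$-subset of $\{0,\dots,m\}$ by the set of non-empty patterns occurring on it. The number of colors is bounded in terms of $k$. Apply the Product Ramsey Theorem \cite[Section 5.1]{grs} for each pair $(a,b)$ in turn.
\end{proof}

In a homogeneous matroid, a pattern that occurs once occurs everywhere, so a bound on density limits every individual element. A related use of the Growth Rate Theorem, to bound a shatter function, appears in \cite{davies}.

\begin{lemma}\label{spread}
For all positive integers $c$ and $d$, there is an integer $m_0=m_0(\ell,c,d)$ with the following property. Suppose that $m\geq m_0$, that $M$ is homogeneous, and that $|E(N)|\leq c\,r(N)^d$ for every parallel minor $N$ of $M$. Then, for all $y<y'$, no element charges $\{x\}\times(y,y']$ for $d+1$ distinct, pairwise non-consecutive values of $x$. The same holds with the coordinates interchanged.
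\end{lemma}

\begin{proof}
Let $Y=\{y,y'\}$, and let $S(e)$ be the set of $x$ in $[m]$ such that $e$ charges $\{x\}\times(y,y']$. Choose $t$ with $2^t-1>ct^d$, and let $s=(\ell+1)^2t$.

Suppose that $|S(e)|>s$. By Lemma~\ref{equiv}, there are distinct equivalence classes $\alpha$ and $\beta$, and members $u_0<\dots<u_t$ of $S(e)$, such that $u_i-1\in\alpha$ and $u_i\in\beta$ for all $i$. No two of the $u_i$ are consecutive. Let $x_0=u_0$ and, for each $i$ in $[t]$, choose $x_i$ in $\{u_i-1,u_i\}$. Then $x_0<\dots<x_t$, and $e$ charges $(x_0,x_i]\times(y,y']$ exactly when $x_i=u_i-1$. Thus the $2^t$ choices give $2^t$ different patterns. By homogeneity, at least $2^t-1$ non-empty patterns occur on a single pair $(X,Y)$ with $|X|=t+1$. As $M[X,Y]$ has rank $t$, this is a contradiction. Hence $|S(e)|\leq s$ for all $e$.

Now suppose that some $S(e)$ contains a set $A$ of $d+1$ pairwise non-consecutive integers. Apply homogeneity to the pattern of $e$ on $(X,Y)$, where $X=\bigcup_{x\in A}\{x-1,x\}$. We see that every set of $d+1$ pairwise non-consecutive members of $[m]$ is contained in $S(f)$ for some $f$. There are at most $cm^d$ distinct non-empty sets $S(f)$, because $M[\{0,\dots,m\},Y]$ has rank $m$. Therefore
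\[
\binom{m-d}{d+1}\leq cm^d\binom{s}{d+1},
\]
which fails when $m$ is large.
\end{proof}

\section{Characterizing large branch-width}

This section contains the proofs of Theorems~\ref{main} and~\ref{induced}. In the next three lemmas, $\C$ is a subclass of $\U$ that is closed under parallel minors. They treat the three cases of Theorem~\ref{growth}, beginning with the densest. The idea of gaining density by contracting points that lie outside a spanning projective geometry is familiar from work on growth rates (see, for example, \cite{nelson}).

\begin{lemma}\label{exponential}
If $\C$ satisfies {\normalfont(iii)} of Theorem~\ref{growth}, then $\C$ contains every projective geometry over $GF(q)$.
\end{lemma}

\begin{proof}
Choose $s$ with $q^s>2cq$, and let $N>\ell s$. Take $M$ in $\C$ with a spanning restriction $R$ isomorphic to $PG(N-1,q)$. For each $e$ in $E(M)$, let $F_e$ be a minimal flat of $R$ that spans $e$. If $F_e$ has rank $k\geq 2$ and $D$ is a circuit of $R$ that spans $F_e$, then minimality gives $M|(D\cup e)\cong U_{k,k+2}$. Hence $r(F_e)<\ell$ for all $e$.

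Let $Z_0=\emptyset$. For $i=1,\dots,s$, choose, if possible, an element $f_i$ that is not in $\cl_M(Z_{i-1}\cup p)$ for any $p$ in $E(R)$, and let $Z_i=\cl_R(Z_{i-1}\cup F_{f_i})$. Suppose that all $s$ choices can be made. Then $I=\{f_1,\dots,f_s\}$ is independent. No point $p$ of $R$ is in $\cl_M(I)$. Otherwise, taking $j$ minimal with $p\in\cl_M(\{f_1,\dots,f_j\})$, we would have $f_j\in\cl_M(Z_{j-1}\cup p)$.

Suppose that distinct points $p$ and $p'$ of $E(R)-Z_s$ are parallel in $M/I$. Then $p'\in\cl_R(Z_s\cup p)$, so the line of $R$ through $p$ and $p'$ meets $Z_s$ in a point $x$. As $x\in\cl_M(I\cup p)-\cl_M(I)$, we get $p\in\cl_M(I\cup x)\subseteq\cl_M(Z_s)$, a contradiction. Thus $\si(M/I)$ has rank $N-s$ and has at least $(q^N-q^{\ell s})/(q-1)$ elements. This number exceeds $cq^{N-s}$, a contradiction.

Hence some $f_i$ cannot be chosen. Then $\si(M/Z_{i-1})$ is a projective geometry over $GF(q)$ of rank at least $N-\ell s$. Since $N$ can be arbitrarily large, the lemma follows.
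\end{proof}

\begin{lemma}\label{quadratic}
If $\C$ satisfies {\normalfont(ii)} of Theorem~\ref{growth}, then $\C$ contains a $K_n$-framed matroid for every $n$.
\end{lemma}

\begin{proof}
Let $m\geq\max\{2n,m_0(\ell,c,2)\}$. For large $N$, take a member of $\C$ that is spanned by the complete graph on $V(\hG_N)$, and apply Lemma~\ref{ramsey}. We obtain a homogeneous member $M$ of $\C$ that is spanned both by $\hG_m$ and by the complete graph on $V(\hG_m)$. A box determines the same hyperplane for both graphs.

By Lemma~\ref{spread}, each element charges at most two of the cells $B_i=\{(2i,1)\}$ with $i\in[n]$. Using the complete graph, shrink all the other vertices to a single vertex, and let $b_i$ be the edge joining this vertex to $B_i$. These edges form a basis, and the hyperplane of $B_i$ is spanned by $\{b_j:j\neq i\}$. Hence every element is spanned by at most two of the $b_i$. The edge joining $B_i$ and $B_j$ is a third point on the line through $b_i$ and $b_j$, so the resulting matroid is $K_n$-framed.
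\end{proof}

\begin{lemma}\label{linear}
If $\C$ satisfies {\normalfont(i)} of Theorem~\ref{growth} and has unbounded branch-width, then $\C$ contains $M(\hT_n)$ for every $n$, or $\C$ contains a $T_n$-framed matroid for every $n$.
\end{lemma}

\begin{proof}
Let $N\geq 6$ be any integer with $(N-1)\lfloor N/3\rfloor>c(2N-1)$. It suffices to show that $\C$ contains $M(\hT_{N-2})$ or a $T_N$-framed matroid. Indeed, one of these alternatives then holds for infinitely many $N$, and each passes to smaller indices by contraction.

Let $m\geq\max\{3N+20,m_0(\ell,c,1)\}$. Every planar graph is a minor of a grid, so, by Theorem~\ref{grid}, each $\hG_k$ spans a member of $\C$. By Lemma~\ref{ramsey}, $\C$ has a homogeneous member $M$ that is spanned by $\hG_m$. Call a translate of $\{0,1\}^2$ a \textit{window}.

\begin{sublemma}\label{window}
The cells charged by any one element lie in a window.
\end{sublemma}

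If not, then, by symmetry, some element $e$ charges cells with first coordinates $x$ and $x'$, where $|x-x'|\geq 2$. By Lemma~\ref{equiv}, the columns at $x$ and $x'$ give equivalence relations $\sim$ and $\sim'$ on $\{0,\dots,m\}$, each with at least two classes. Choose $j\not\sim 0$ and $j'\not\sim' 0$. One of $\{0,j\}$, $\{0,j'\}$, and $\{j,j'\}$ is a pair $y<y'$ that is inequivalent under both relations. Then $e$ charges both $\{x\}\times(y,y']$ and $\{x'\}\times(y,y']$, contradicting Lemma~\ref{spread}. Thus \ref{window} holds.

Partition $\mathbb{Z}^2$ into the \textit{bricks}
\[
B(s,t)=\{2s-t+N+10,\ 2s-t+N+11\}\times\{t+10\},\qquad (s,t)\in\mathbb{Z}^2.
\]
Two bricks are joined by a grid edge exactly when their indices are adjacent in $T$. Each window meets exactly three bricks, and their indices form a triangle of $T$. For $v$ in $[N]^2$, the brick $B(v)$ and every window meeting it are boxes that avoid the boundary of $G_m$. Shrink these $N^2$ bricks and the complement of their union. The result is a member $M_1$ of $\C$ that is spanned by $\hT_N$. We identify each element of $M$ that does not become a loop with its image in $M_1$. Define
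\[
\supp(e)=\{v\in[N]^2: e\text{ charges }B(v)\}.
\]
By \ref{window}, $\supp(e)$ is contained in a triangle of $T$.

\begin{sublemma}\label{two}
Every element $e$ has $|\supp(e)|\leq 2$.
\end{sublemma}

Suppose that $\supp(e)$ is a triangle $\Delta$. Translating indices corresponds to translating bricks. Hence, by homogeneity, each of the $(N-1)^2$ translates of $\Delta$ in $[N]^2$ is the support of some element. Let $I$ consist of one such element for each translate. Let $A$ be the set of horizontal edges of $T_N$ whose second coordinate is divisible by three. We show that $I\cup\{f,f'\}$ is independent in $M_1$ for all distinct $f$ and $f'$ in $A$.

Suppose this set contains a circuit $D$. Then $D$ meets $I$. Let $P$ be the convex hull of the union of the supports of the members of $D\cap I$. This polygon is the Minkowski sum of the convex hull of $\Delta$ and the convex hull of a set of translation vectors. Therefore $P$ has a vertical side and a side of slope one, and each corner of $P$ lies in exactly one of the translates involved. By (\ref{circuit}), every corner of $P$ is an end of $f$ or $f'$. Thus each of the two sides just mentioned joins an end of $f$ to an end of $f'$. The vertical displacement $\eta$ from $f$ to $f'$ is then a non-zero multiple of three, and both $0$ and $\eta$ occur as horizontal displacements from an end of $f$ to an end of $f'$. But any two such horizontal displacements differ by at most two, a contradiction.

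It follows that $\si(M_1/I)$ has rank $N^2-(N-1)^2=2N-1$ and has at least $|A|=(N-1)\lfloor N/3\rfloor$ elements. This contradicts the choice of $N$, so \ref{two} holds.

Suppose first that some element $e$ charges a window $W$ that avoids the boundary of $G_m$ and contains every cell charged by $e$. Write $W=(x,x+2]\times(y,y+2]$, and let
\[
X=\{x-1,x,x+2,x+3\},\qquad Y=\{y-1,y,y+2,y+3\}.
\]
Of the nine minimal boxes determined by $(X,Y)$, the element $e$ charges only the central one. By homogeneity, each non-boundary cell is charged by an element that charges none of the eight cells around it. By \ref{window}, this element charges no other cell at all. It therefore charges the brick containing the cell, and no other brick. Thus, for each $v$ in $[N]^2$, there is an element $b_v$ with $\supp(b_v)=\{v\}$. By (\ref{circuit}), these $N^2$ elements are independent in $M_1$, so they form a basis. The hyperplane of $M_1$ corresponding to $B(v)$ is spanned by $\{b_u:u\neq v\}$. Hence every element $f$ of $M_1$ is spanned by $\{b_v:v\in\supp(f)\}$. By \ref{two}, and since each edge $uv$ of $T_N$ has support $\{u,v\}$, the matroid $M_1$ is $T_N$-framed.

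We may now assume that there are no such $e$ and $W$. Let $f$ be an element whose support contains a non-boundary vertex $v$ of $T_N$, and let $W$ be a window containing the cells charged by $f$. Then $W$ meets $B(v)$, so it avoids the boundary of $G_m$. Thus $f$ charges neither $W$ nor any cell outside $W$. By Lemma~\ref{uncharged}, with $Z=\{z\}$, the four grid edges inside $W$ span $f$. Hence, in $M_1$, the element $f$ lies on the line spanned by the edges of a triangle of $T_N$. By \ref{two}, this triangle has a vertex $u$ that is not in $\supp(f)$. The hyperplane corresponding to $u$ meets the line in a single point, namely the edge opposite $u$. Therefore $f$ is an edge of $T_N$.

Finally, shrink the boundary of $T_N$ together with $z$. By Lemma~\ref{uncharged}, every element whose support contains no non-boundary vertex becomes a loop. The result is $M(\hT_{N-2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
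Let $\C$ be the class of members of $\U$ with no parallel minor of any of the types (i)--(iv) for the given $n$. This class is closed under parallel minors. If its branch-width is unbounded, then Theorem~\ref{growth} and Lemmas~\ref{exponential}, \ref{quadratic}, \ref{linear}, and~\ref{group} show that $\C$ contains one of the listed matroids, a contradiction. Here $q\leq\ell$ because $U_{2,\ell+2}$ is excluded.

For the last assertion, note that the matroids in (ii) and (iii) have $Q(K_3,\Gamma)$ as a restriction, and that $PG(2,q)$ is $\F$-representable only if $\F$ has a subfield of order $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{induced}]
Apply Theorem~\ref{main} with $3n$ in place of $n$. The matroid $Q(K_{3n},\Gamma)$ has $M(K_n)$ as a flat, and $PG(3n-1,q)$ has $PG(n-1,q)$ as a flat. Both $M(\hT_{3n})$ and $Q(T_{3n},\Gamma)$ have $M(T_{3n})$ as a flat. In $T_{3n}$, keep only the vertices having a coordinate congruent to $2$ modulo $3$. These form $n^2$ five-vertex crosses, and contracting each cross gives $G_n$. Deleting a vertex corresponds to restricting to a flat, so $M(G_n)$ is an induced minor of $M(T_{3n})$.
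\end{proof}

\begin{proof}[Proof of Corollary~\ref{lists}]
The induced minors of the matroids $M(K_n)$ are the direct sums of cycle matroids of complete graphs. Those of the projective geometries over a field are the projective geometries over that field. Those of the matroids $M(G_n)$ are the cycle matroids of planar graphs. To see the last claim, observe that $G_{2k-1}$ has, as an induced subgraph, the graph obtained by subdividing each edge of $G_k$ once, so it has every minor of $G_k$ as an induced minor. Since grids, cliques, and projective geometries have unbounded branch-width, the condition on $\mathcal{N}$ is necessary. It is sufficient by Theorem~\ref{induced}.
\end{proof}

Theorem~\ref{main} also has a dual form, which corresponds to the fact that a graph of large tree-width has a subdivided wall as a subgraph.

\begin{corollary}
Every simple or non-simple member $M$ of $\U$ of sufficiently large branch-width has a restriction that is obtained by series extensions from the dual of one of the matroids listed in Theorem~\ref{main}.
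\end{corollary}

\begin{proof}
The class $\U$ and branch-width are invariant under duality, and simplification preserves branch-width when it is at least three. Hence $M^*$ has a flat $C$ such that $\si(M^*/C)$ is a listed matroid. Then $M\backslash C$ is the required restriction.
\end{proof}

Letting $n$ vary in Theorem~\ref{main}, we get one \textit{family} of type (i), one of each of types (ii) and (iii) for every finite group, and one of type (iv) for every prime power. All of them are needed.

\begin{proposition}\label{sharp}
Each family has unbounded branch-width and is contained in $\U$ for some $\ell$. For $n\geq 5$, the $n$th member of a family is not a parallel minor of any member of another family.
\end{proposition}

\begin{proof}
Each family has arbitrarily large grid minors, and those of types (i) and (iv) are representable over a finite field. A simple minor of $Q(G,\Gamma)$ is a spanning restriction of some $Q(G',\Gamma)$, so its lines have at most $|\Gamma|+2$ points. If it has rank $\ell\geq 5$ and has $\ell+2$ elements, then, since $2(\ell+2)<3\ell$, some hyperplane spanned by joints misses at most two of its elements. Hence it is not $U_{\ell,\ell+2}$.

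A parallel minor of a projective geometry is a projective geometry over the same field, so it has no two-point line. In rank at least three, every graphic matroid and every $Q(G,\Gamma)$ has such a line. This separates each family of type (iv) from all the others.

The parallel minors of $M(\hT_k)$ are planar, while $Q(T_n,\Gamma)$ and $Q(K_n,\Gamma)$ have non-planar graphic restrictions. If $M(\hT_n)\cong Q(G,\Gamma)$, then $\Gamma$ is trivial. By Whitney's $2$-isomorphism theorem, the $3$-connected graph $\hT_n$ then has a universal vertex, which is false.

Finally, suppose that $Q(G,\Gamma)\cong Q(G',\Gamma')$, where $G\in\{T_n,K_n\}$. Comparing longest lines gives $|\Gamma|=|\Gamma'|$. Comparing largest rank-$3$ parallel minors then gives $Q(K_3,\Gamma)\cong Q(K_3,\Gamma')$, so $\Gamma\cong\Gamma'$. Moreover, $G$ and $G'$ have the same numbers of vertices and edges. Thus $G'$ is not complete when $G=T_n$, and $G'$ is not planar when $G=K_n$.
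\end{proof}

\section{The limits of Dirac's characterization}

Theorems~\ref{dothm} and~\ref{induced} might suggest that a binary matroid with no large grid or clique as an induced minor is assembled, in a tree-like way, from small pieces and dense flats. In this section, we prove Theorem~\ref{example}, which rules this out. The construction uses binary counting along a path, as do the sparse graphs of large tree-width of Bonamy et al.\ \cite{bonamy}. Those graphs have large cliques as induced minors, which we avoid by using a vector space in place of their high-degree vertices.

\begin{lemma}\label{small}
Let $N$ be $M(G_{1000})$ or $M(K_{1000})$. If $(X,Y)$ is a partition of $E(N)$ with $\lambda(X)\leq 24$, then $\min\{|X|,|Y|\}<40000$.
\end{lemma}

\begin{proof}
In $M(K_{1000})$, one of $X$ and $Y$ is spanning, so the other has rank at most $24$ and has at most $300$ elements.

In the grid, call a unit square \textit{mixed} if it has edges in both $X$ and $Y$. Since $\lambda$ does not increase under deletion, there are at most $24$ vertex-disjoint mixed squares, and hence at most $96$ mixed squares. In a row or column of squares with no mixed square, all the edges lie on one side of the partition. There are such rows and such columns, and every row meets every column, so this side is always the same, say $X$. Then $|Y|\leq 4\cdot 96^2<40000$.
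\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
We may assume that $g\geq 2$. List the vectors of $H=GF(2)^m$ in lexicographic order as $h_0,\dots,h_{2^m-1}$. Let $P$ be a path with vertices $p_0,\dots,p_{g(2^m-1)}$, and regard these as a basis of a binary vector space $V$. Let $R$ be the matroid represented in $H\oplus V$ by the \textit{rim elements} $p_{j-1}+p_j$ and the \textit{spokes} $p_{gi}+h_i$. We call $h_i$ the \textit{label} of its spoke. Modulo $H$, these vectors represent a subdivided fan, so $R$ has girth at least $g+2$. Contracting the rim gives $AG(m,2)$, so $R$ has branch-width at least $w$ when $m$ is large.

Suppose that $N=\si((R|F)/C)$ is one of the matroids in Lemma~\ref{small}, where $F$ is a flat and $C\subseteq F$. Let $A$ and $B$ be the linear spans of $C$ and $F$. Take a reduced echelon basis $a_1,\dots,a_d$ of $B\cap H$, ordered by increasing significance of the leading position. Let $H_j$ be the span of $a_1,\dots,a_j$, let $U_j$ be its image in $B/A$, and let $\delta_j=a_1+\dots+a_j$. On a coset of $H_d$, the lexicographic order is given by binary counting in the coefficients of the $a_j$. Thus the cosets of each $H_j$ are intervals in this order, and consecutive vectors differ by one of $\delta_1,\dots,\delta_d$.

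Delete from $P$ the edges whose rim elements are not in $F$. If one spoke on a resulting component is in $F$, then another spoke on that component is in $F$ exactly when their labels differ by a member of $H_d$. Hence the spokes in $F$ on a component have as their labels an interval of a coset of $H_d$. From now on, we ignore the spokes outside $F$.

Change coordinates by adding to each vertex the label of the last spoke at or before it on its component, using the first spoke if there is no such spoke, and using zero if the component has no spokes. Each spoke is now a vertex $p$. Each rim element is $p_{j-1}+p_j$, except that, for each pair of consecutive spokes on a component, the difference of their labels is added to one rim element between them.

Cut the components at each vertex whose spoke is in $C$, keeping that vertex on both sides, and call the resulting paths \textit{pieces}. Let $t$ be the largest index with $\dim U_t\leq 21$. A \textit{jump} is a pair of consecutive spokes on a piece whose labels differ by some $\delta_j$ with $j>t$.

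Suppose first that no piece has two jumps. Work modulo $H_t$ and the spokes in $C$. Distinct pieces then use disjoint sets of vertex coordinates, and $\delta_{t+1},\dots,\delta_d$ are independent. Each piece represents a minor of a fan, except that one rim element may have the form $p+p'+\delta_j$. Adjoining the vectors $p+p'$ and $\delta_j$ in each such case gives a matroid built from minors of fans and from triangles by parallel connections and direct sums. It has branch-width at most two. Hence so does the matroid represented by $F$ in $B/(A+H_t)$. Factoring out $U_t$ reduces each value of $\lambda$ by at most $21$, so $N$ has a branch-decomposition in which every displayed partition has $\lambda\leq 22$. One of these partitions has at least a third of $E(N)$ on each side, contradicting Lemma~\ref{small}.

Thus some piece has two jumps. Then $t<d$, so $\dim U_t=21$. Between two successive jumps, there is a run of spokes, none of them in $C$, whose labels form a coset of $H_t$. Split this into two cosets of $H_{t-1}$. For $i$ in $\{1,2\}$, let $X_i$ consist of the spokes labeled by the $i$th coset and the rim elements between them.

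Choose $s$ with $\dim U_s=3$. As $t-s\geq 18$, the labels in $X_i$ fall into at least $2^{17}$ cosets of $H_s$. If $C$ contained all the rim elements between the spokes of one of these cosets, then the images of those spokes in $B/A$ would form a coset of $U_s$. The graphic matroid $N$ would then have $F_7$ or $AG(3,2)$ as a restriction, which is impossible. Hence $X_i$ has at least $2^{17}$ rim elements outside $C$. Modulo $A+H$, the rim elements of a piece that are outside $C$ represent a path or a cycle. Therefore the image of $X_i$ in $B/A$ has rank at least $2^{17}-1$.

In the new coordinates, the intersection of the spans of $X_1$ and $F-X_1$ lies in the span of $H_{t-1}$ and the first and last spokes of $X_1$. Since $A$ is spanned by a subset of $F$, the images of these two spans in $B/A$ meet in the image of their intersection, which has dimension at most $23$. Let $X$ be the set of elements of $N$ that come from $X_1$, and let $Y=E(N)-X$. Then $\lambda(X)\leq 23$ and $|X|\geq 2^{17}-1$. As $X_2\subseteq F-X_1$, we also have $|Y|\geq 2^{17}-1-23$. This contradicts Lemma~\ref{small}.
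\end{proof}

\end{document}
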